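\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newlist{enuma}{enumerate}{1}
\setlist[enuma,1]{label=\textnormal{(\alph*)}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ddt}{\frac{d}{dt}\Big|_{t=0}}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\nc}{nc}
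\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\subset}{\subseteq}

\title[Curvature measures of total measure zero]{Irreducibility of curvature measures\\ of total measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schuhmacher and Wannerer conjectured that the translation invariant curvature measures of convex bodies with total measure zero, fixed degree, and fixed parity form an irreducible representation of the general linear group. They proved this in degrees $0$ and $n-2$. We give a short proof of their theorem, obtained by moving one vertex of a simplex along an edge. Combined with Alesker's irreducibility theorem, the same argument proves the conjecture in all degrees and shows that smooth curvature measures are dense.
\end{abstract}

\maketitle

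\section{Introduction}

\subsection{Background and principal results}

Federer's curvature measures \cite{Federer} are local versions of the intrinsic volumes. On convex bodies, they were characterized axiomatically by Schneider \cite{Schneider:Curv}. Kiderlen and Weil \cite{KW,Weil} studied the much larger class that arises when invariance under rotations is dropped. We use the terminology of Schuhmacher and Wannerer \cite{SW} and assume $n\geq2$ throughout.

\begin{definition}
A \emph{translation invariant curvature measure} assigns to each convex body $K\subset\RR^n$ a complex Borel measure $\Phi(K)=\Phi(K,\cdot\,)$ on $\RR^n$ in such a way that
\begin{enuma}
\item $\Phi(K)$ and $\Phi(L)$ agree on every open set $U$ with $K\cap U=L\cap U$;
\item $\Phi(K+x,\beta+x)=\Phi(K,\beta)$ for all $x\in\RR^n$ and Borel sets $\beta$;
\item $K\mapsto\Phi(K)$ is continuous for the Hausdorff metric and weak convergence of measures.
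\end{enuma}
We write $\Curv_k$ for the space of those $\Phi$ with $\Phi(tK,t\beta)=t^k\Phi(K,\beta)$ for all $t>0$.
\end{definition}

The group $G=GL(n,\RR)$ acts on $\Curv_k$ by $(g\cdot\Phi)(K,\beta)=\Phi(g^{-1}K,g^{-1}\beta)$. For any representation $E$ of $G$, let $E^\pm$ be the $\pm1$ eigenspaces of $-\id$. Put $\Phi(K,f)=\int f\,d\Phi(K)$, and let $\BB$ be the unit ball. As in \cite{SW}, the topology on $\Curv_k$ is defined by the seminorms
\[
p_\calF(\Phi)=\sup\{|\Phi(K,f)|\colon K\subset\BB,\ f\in\calF\},\qquad \calF\subset C_0(\RR^n)\text{ compact}.
\]
By homogeneity, any other bounded neighborhood of the origin could replace $\BB$. Irreducibility and length always refer to closed invariant subspaces.

The \emph{globalization} of $\Phi$ is the function $\glob(\Phi)(K)=\Phi(K,\RR^n)$. Let $\Z_k\subset\Curv_k$ be the kernel of $\glob$. Our main result is the following.

\begin{theorem}\label{thm:main}
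For $0\leq k\leq n-2$, the representations $\Z_k^+$ and $\Z_k^-$ of $GL(n,\RR)$ are irreducible.
\end{theorem}

This statement is Conjecture~1.3 of \cite{SW}, and the cases $k=0$ and $k=n-2$ are Theorem~1.4 of that paper. There they are deduced from a result on vector-valued valuations, which our argument also recovers and extends. Let $\Val_r$ be the Banach space of continuous, translation invariant, $r$-homogeneous complex valuations on convex bodies in $\RR^n$, with the action $(g\cdot\psi)(K)=\psi(g^{-1}K)$. On the corresponding space $\Val_r(\RR^n,\CC^n)$ of $\CC^n$-valued valuations, $G$ acts by $(g\cdot\phi)(K)=g\phi(g^{-1}K)$.

\begin{theorem}\label{thm:length}
For $0\leq k\leq n-2$, the representations $\Val_{k+1}^\pm(\RR^n,\CC^n)$ have length $2$.
\end{theorem}

For $k=0$ and $k=n-2$ this is \cite[Theorem~1.6]{SW}. Part (a) of the next corollary is \cite[Conjecture~1.2]{SW}; smooth curvature measures are defined in Section~\ref{sec:nc}.

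\begin{corollary}\label{cor:main}
Let $0\leq k\leq n-2$.
\begin{enuma}
\item Smooth curvature measures are dense in $\Curv_k$.
\item The representations $\Curv_k^\pm$ have length at most $2$.
\end{enuma}
\end{corollary}

\subsection{Method and relation to earlier work}

Like Schuhmacher and Wannerer, we pass from $\Phi\in\Z_k$ to its first moment $B\Phi$, a $\CC^n$-valued valuation of degree $k+1$. They then determine the module structure of vector-valued homogeneous functions by constructing highest weight vectors and computing transitions between $O(n)$-types. This requires separate arguments for $n=2$, $n=3$, and $n\geq4$, as well as the Casselman--Wallach theorem and the Fourier transform of valuations.

We replace all of this by the identity
\[
TB\Phi=(n-k)B\Phi,
\]
where $T$ is a first order operator on vector-valued valuations. The identity is checked on simplices in Section~\ref{sec:kernel}, and it implies $T^2=(n-k)T$. A three-line computation in Section~\ref{sec:irred} then reduces the irreducibility of the two eigenspaces of $T$ to that of \emph{scalar} valuations of degree $k+1$. The latter is Alesker's theorem \cite{Alesker:Irr}. For $k=0$ and $k=n-2$ it is an elementary fact about spherical harmonics, which we prove in Section~\ref{sec:hom}. Thus, in the degrees treated in \cite{SW}, our proofs of Theorems~\ref{thm:main} and~\ref{thm:length} do not depend on Alesker's work. In the other degrees we quote his theorem.

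Several ingredients are borrowed. The map $B$ and its injectivity are from \cite{SW}, where the argument is credited to Bernig; see also \cite[Lemma~4.5]{SolanesW}. The first variation formula is due to Bernig and Fu \cite{BF} and rests on \cite{BB,Rumin}. We include the short proofs of both. Operators like $T$ and their polynomial identities are classical in representation theory \cite{Green,Kostant}. Transferring irreducibility to a summand of a tensor product is the idea behind the translation principle \cite{Zuckerman}, though we use no result of that theory. The new steps are Propositions~\ref{prop:simplex} and~\ref{prop:algebra}. For area measures, Knoerr \cite{Knoerr} recently proved an analogue of Corollary~\ref{cor:main}(a) by a different method, based on localization and functionals on convex functions.

\section{Preliminaries}

\subsection{Curvature measures}

We write $N(F,P)$ for the normal cone of a polytope $P$ at a face $F$.

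\begin{theorem}[Kiderlen--Weil \cite{KW}, Weil \cite{Weil}]\label{thm:KW}
Every $\Phi\in\Curv_k$ is a measure-valued valuation. Moreover, there is a function $\varphi$ on polyhedral cones such that, for all polytopes $P$,
\[
\Phi(P,\beta)=\sum_F\varphi(N(F,P))\vol_k(F\cap\beta),
\]
where $F$ runs over the $k$-faces of $P$.
\end{theorem}

Weil also assumes that $K\mapsto\Phi(K,\beta)$ is measurable, but this follows from continuity and the monotone class theorem. Approximation by polytopes shows that $\Phi(K)$ is supported in $K$. Hence $\Phi(K,f)$ is defined for every continuous $f$, and it is continuous separately in $K$ and in $\Phi$. In particular, $\Z_k^\pm$ is closed.

For a representation $E$ of $O(n)$, let $E^\fin$ be the space of vectors whose orbit spans a finite-dimensional subspace. The following is the usual Peter--Weyl argument.

\begin{lemma}\label{lem:finite}
If $W\subset\Curv_k$ is a closed $O(n)$ invariant subspace, then $W^\fin$ is dense in $W$.
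\end{lemma}

\begin{proof}
Let $\Phi\in W$. By Blaschke's selection theorem and the principle of uniform boundedness, the total variation of $\Phi(K)$ is bounded as $K$ ranges over the bodies in a fixed ball. Therefore $\Phi(g^{-1}K,f\circ g)$ is jointly continuous in $g\in O(n)$, $K$, and $f\in C_0(\RR^n)$. By compactness, $g\mapsto g\cdot\Phi$ is a continuous map $O(n)\to\Curv_k$.

Let $\rho_m(g)$ be the multiple of $(n+\tr g)^m$ with integral $1$ over $O(n)$. By the Riesz representation theorem and dominated convergence,
\[
\Phi_m(K,f)=\int_{O(n)}\rho_m(g)\,(g\cdot\Phi)(K,f)\,dg
\]
defines an element of $\Curv_k$. It is a limit of Riemann sums and so lies in $W$. As $\rho_m$ is a polynomial, $\Phi_m\in W^\fin$. As the nonnegative functions $\rho_m$ concentrate at the identity, $\Phi_m\to\Phi$.
\end{proof}

\subsection{The normal cycle}\label{sec:nc}

Let $\Omega^{p,q}$ be the space of smooth translation invariant forms of bidegree $(p,q)$ on $\RR^n\times S^{n-1}$. Points of this manifold are written $(x,u)$, and $\alpha=\sum_ju_j\,dx_j$ is the contact form. The normal cycle $\nc(K)$ consists of the pairs $(x,u)$ with $u$ an outer unit normal of $K$ at $x$. We use the following standard facts; see \cite{AF}.

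The set $\nc(K)$ is a closed oriented Lipschitz submanifold of dimension $n-1$. Exact forms and multiples of $\alpha$ integrate to zero over it, and its volume is bounded for $K\subset\BB$. An invertible affine map $g(x)=Ax+v$ lifts to $\wt g(x,u)=(g(x),A^{-\top}u/|A^{-\top}u|)$, and $\nc(gK)=\sgn(\det A)\,\wt g_*\nc(K)$. For $\omega\in\Omega^{k,n-1-k}$, the formula
\[
I(\omega)(K,f)=\int_{\nc(K)}f(x)\,\omega
\]
defines an element of $\Curv_k$. The curvature measures $I(\omega)$ and the valuations $\glob I(\omega)$ are called \emph{smooth}. Smoothness is preserved by $G$.

Let $X$ be an affine vector field on $\RR^n$, and put $g_t=\id+tX$. For $\Phi=I(\omega)$ and $\psi=\glob\Phi$ we define
\[
L_X\psi(K)=\ddt\psi(g_tK)=\int_{\nc(K)}\ddt\wt g_t^{\,*}\omega.
\]
This is again a smooth valuation. It depends linearly on $X$ and vanishes if $X$ is constant. If $X$ is linear, then $g_t^{-1}\cdot\Phi=I(\wt g_t^{\,*}\omega)$ for small $t$, and the difference quotients of $\wt g_t^{\,*}\omega$ converge uniformly. By the volume bound,
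\begin{equation}\label{eq:derivative}
D_X\Phi=\ddt g_t^{-1}\cdot\Phi\quad\text{exists in }\Curv_k.
\end{equation}
Consequently, a closed invariant subspace that contains $\Phi$ contains $D_X\Phi$. For $X(x)=x_ie_j$ we write $L_{ij}$ and $D_{ij}$.

\subsection{Translation invariant valuations}

For linear $X$ we have $g\cdot L_X\psi=L_{gXg^{-1}}(g\cdot\psi)$. Hence $L_{ij}$ preserves the space of smooth valuations in $(\Val_r^\pm)^\fin$.

\begin{theorem}[Alesker]\label{thm:alesker}
Let $1\leq r\leq n-1$ and $V=(\Val_r^\pm)^\fin$.
\begin{enuma}
\item $V$ is nonzero and consists of smooth valuations. Each irreducible representation of $O(n)$ occurs in $V$ with finite multiplicity.
\item The only subspaces of $V$ stable under $O(n)$ and all $L_{ij}$ are $\{0\}$ and $V$.
\end{enuma}
\end{theorem}

For $r=1$ and $r=n-1$ we give a direct proof in Section~\ref{sec:hom}. For general $r$, this is the irreducibility theorem \cite{Alesker:Irr} together with \cite[Theorem~5.2.1]{Alesker:I}; another proof is given in \cite{HK}. We have put it in algebraic form using the following theorem of Harish-Chandra \cite{HC,Casselman}. If $E$ is a continuous Banach representation of $G$ with finite $O(n)$-multiplicities, then $E^\fin$ consists of smooth vectors, and $W\mapsto W^\fin$ is a bijection from the closed invariant subspaces of $E$ onto the subspaces of $E^\fin$ stable under $O(n)$ and the Lie algebra of $G$.

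\section{The kernel of the globalization map}\label{sec:kernel}

In this section and the next, we fix $0\leq k\leq n-2$ and put $c=n-k$.

\subsection{The Bernig embedding}

For $\Phi\in\Z_k$ let
\[
B\Phi(K)=\big(\Phi(K,x_1),\dots,\Phi(K,x_n)\big).
\]
Because $\Phi(K,1)=0$, this is translation invariant. By Theorem~\ref{thm:KW}, we obtain a $G$ equivariant map $B\colon\Z_k\to\Val_{k+1}(\RR^n,\CC^n)$.

\begin{lemma}[\cite{SW}]\label{lem:injective}
If $\Phi\in\Z_k$ and $B\Phi$ vanishes on all $n$-simplices, then $\Phi=0$.
\end{lemma}

\begin{proof}
By continuity, $\Phi(S,h)=0$ for every simplex $S$, of any dimension, and every affine function $h$. Let $P$ be a polytope, and let $h$ be a continuous function that is affine on each simplex of a triangulation of $P$. The inclusion-exclusion principle \cite[Section~6.2]{Schneider:BM} expresses $\Phi(P,h)$ as a signed sum of terms $\Phi(S,h)$, with $S$ in the triangulation. These vanish, since $\Phi(S)$ is supported in $S$. Such functions $h$ are dense in $C(P)$, so $\Phi(P)=0$. Finally, polytopes are dense.
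\end{proof}

\subsection{The first variation}

\begin{lemma}[\cite{BF}]\label{lem:variation}
For every smooth $\psi\in\Val_{k+1}$ there is a form $\tau\in\Omega^{k,n-1-k}$ such that, for all affine vector fields $X$,
\[
L_X\psi(K)=\int_{\nc(K)}\langle X(x),u\rangle\,\tau.
\]
\end{lemma}

\begin{proof}
Write $\psi=\glob I(\omega)$. The form $d\alpha$ has bidegree $(1,1)$ and is symplectic on $\ker\alpha$. Multiplication by $d\alpha$ is therefore a bijection from $(n-2)$-forms to $n$-forms on $\ker\alpha$, and there is $\eta\in\Omega^{k,n-2-k}$ such that $d\omega+d\alpha\wedge\eta$ vanishes on $\ker\alpha$. Replacing $\omega$ by $\omega+\alpha\wedge\eta$, we may assume that $d\omega=\alpha\wedge\tau$ with $\tau\in\Omega^{k,n-1-k}$. Let $\wt X$ be the derivative of $\wt g_t$ at $t=0$. Cartan's formula gives
\[
\ddt\wt g_t^{\,*}\omega=d\,i_{\wt X}\omega+\langle X(x),u\rangle\,\tau-\alpha\wedge i_{\wt X}\tau.
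\]
Only the middle term contributes to the integral over $\nc(K)$.
\end{proof}

We call $\phi=(\phi_1,\dots,\phi_n)\in\Val_{k+1}(\RR^n,\CC^n)$ smooth if its components are smooth. For such $\phi$ we define $T\phi$ by
\[
(T\phi)_i=\sum_{j=1}^nL_{ij}\phi_j.
\]
By multilinearity, this does not depend on coordinates: if $v_1,\dots,v_n$ is a basis of $\RR^n$ with dual basis $\lambda_1,\dots,\lambda_n$, then for every linear functional $\xi$,
\begin{equation}\label{eq:T}
\xi\circ T\phi=\sum_{j=1}^nL_{\xi v_j}(\lambda_j\circ\phi).
\end{equation}
Here $\xi v_j$ is the vector field $x\mapsto\xi(x)v_j$. In particular, $T$ commutes with $G$.

\begin{corollary}\label{cor:lift}
For every smooth $\phi\in\Val_{k+1}(\RR^n,\CC^n)$ there is a smooth $\Psi\in\Z_k$ with $B\Psi=T\phi$.
\end{corollary}

\begin{proof}
Let $\tau_j$ be the form associated with $\phi_j$ by Lemma~\ref{lem:variation}, and put $\Psi=I(\sum_ju_j\tau_j)$. Then $\Psi(K,1)=\sum_jL_{e_j}\phi_j(K)=0$ and $\Psi(K,x_i)=\sum_jL_{ij}\phi_j(K)$.
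\end{proof}

\subsection{The image of the Bernig embedding}

The geometric input to our proof is the following. When a vertex of a simplex slides along an edge, the normal cones at all faces containing the other endpoint of that edge stay fixed.

\begin{proposition}\label{prop:simplex}
Let $\Phi\in\Z_k$ and suppose that $\phi=B\Phi$ is smooth. Then $T\phi=c\phi$, and $\Phi$ is smooth.
\end{proposition}

\begin{proof}
Let $S$ be an $n$-simplex with vertices $v_0,\dots,v_n$ and barycentric coordinates $\lambda_0,\dots,\lambda_n$. After a translation, $v_0=0$. Then $\lambda_1,\dots,\lambda_n$ is the basis dual to $v_1,\dots,v_n$, and $\lambda_0=1+\xi$ with $\xi$ linear. For a $k$-face $F$ of $S$, let $m_F=\varphi(N(F,S))\vol_k(F)$. The mean of $\lambda_i$ over $F$ is $1/(k+1)$ if $v_i\in F$ and $0$ otherwise. So Theorem~\ref{thm:KW} gives
\begin{equation}\label{eq:bary}
\Phi(S,\lambda_i)=\frac1{k+1}\sum_{F\ni v_i}m_F.
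\end{equation}

Fix $j\geq1$. The map $g_t=\id+t\lambda_0v_j$ sends $v_0$ to $tv_j$ and fixes the other vertices. The barycentric coordinates of $S_t=g_tS$ are
\[
\frac{\lambda_0}{1-t},\qquad \lambda_j-\frac{t}{1-t}\lambda_0,\qquad\text{and}\qquad\lambda_i\quad(i\neq0,j).
\]
Thus, of the hyperplanes bounding $S$, only the one opposite to $v_j$ moves. For each $k$-face $F\ni v_j$ we therefore have $N(g_tF,S_t)=N(F,S)$. The volume of such a face is multiplied by $1-t$ if $v_0\in F$ and is unchanged otherwise. Applying \eqref{eq:bary} to $S_t$ and its vertex $v_j$, we find
\[
\Phi(S_t,\lambda_j)-\frac t{1-t}\Phi(S_t,\lambda_0)=\Phi(S,\lambda_j)-\frac t{k+1}\sum_{F\ni v_0,v_j}m_F.
\]
Since $\Phi(S_t,\lambda_0)$ is continuous in $t$, it follows that
\[
L_{\lambda_0v_j}(\lambda_j\circ\phi)(S)=\ddt\Phi(S_t,\lambda_j)=\Phi(S,\lambda_0)-\frac1{k+1}\sum_{F\ni v_0,v_j}m_F.
\]
Now sum over $j=1,\dots,n$. Each $k$-face containing $v_0$ has exactly $k$ other vertices, and $L_{\lambda_0v_j}=L_{\xi v_j}$. By \eqref{eq:T} and \eqref{eq:bary},
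\[
\xi(T\phi(S))=n\Phi(S,\lambda_0)-k\Phi(S,\lambda_0)=c\,\xi(\phi(S)).
\]
Any vertex may be taken as $v_0$, and the resulting functionals $\xi$ span $(\RR^n)^*$. Hence $T\phi(S)=c\phi(S)$.

Choose a smooth $\Psi\in\Z_k$ with $B\Psi=T\phi$. We have shown that $B(\Psi-c\Phi)$ vanishes on $n$-simplices. By Lemma~\ref{lem:injective}, $\Psi=c\Phi$, and both assertions follow.
\end{proof}

\begin{corollary}\label{cor:quadratic}
On smooth elements of $\Val_{k+1}(\RR^n,\CC^n)$ we have $T^2=cT$. Consequently, on smooth elements of $\Val_{k+1}$,
\begin{equation}\label{eq:quadratic}
\sum_{m=1}^nL_{im}L_{mj}=cL_{ij}.
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows by applying Proposition~\ref{prop:simplex} to the curvature measure $\Psi$ of Corollary~\ref{cor:lift}. For the second, take $\phi=\psi e_j$ and note that $T(\psi e_j)=\sum_m(L_{mj}\psi)e_m$.
\end{proof}

\section{Irreducibility}\label{sec:irred}

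\subsection{The eigenspaces of $T$}

Fix a sign and put $V=(\Val_{k+1}^\mp)^\fin$. Then
\[
V^n=\Val_{k+1}^\pm(\RR^n,\CC^n)^\fin.
\]
By Theorem~\ref{thm:alesker}(a), the elements of $V^n$ are smooth. From now on we regard $T$ as an operator on $V^n$. Differentiating $g_t^{-1}\phi(g_tK)$ for $g_t=\id+tx_ie_j$ shows that the Lie algebra of $G$ acts on $V^n$ through the operators
\[
D_{ij}\phi=L_{ij}\phi-\phi_ie_j,
\]
where $L_{ij}$ is applied componentwise. A \emph{submodule} of $V^n$ is a subspace stable under $O(n)$ and all $D_{ij}$.

\begin{proposition}\label{prop:algebra}
We have $V^n=\ker T\oplus\ker(T-c)$. Both summands are nonzero submodules, and neither contains a smaller nonzero submodule.
\end{proposition}

\begin{proof}
The decomposition follows from $T^2=cT$. The summands are submodules because $T$ commutes with $G$ and hence with the $D_{ij}$. For $0\neq\psi\in V$, homogeneity gives
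\[
\sum_j\big(T(\psi e_j)\big)_j=\sum_jL_{jj}\psi=(k+1)\psi.
\]
Since $k+1$ is neither $0$ nor $nc$, the operator $T$ is neither $0$ nor $c$. So both summands are nonzero.

Let $\{a,b\}=\{0,c\}$, and let $N\subset\ker(T-a)$ be a nonzero submodule. For $\phi\in N$, we use \eqref{eq:quadratic} and $T\phi=a\phi$ to compute
\begin{align*}
\sum_mD_{im}D_{mj}\phi
&=\sum_m\Big(L_{im}L_{mj}\phi-(L_{im}\phi_m)e_j-(L_{mj}\phi_i)e_m+\delta_{ij}\phi_me_m\Big)\\
&=cL_{ij}\phi-a\phi_ie_j-T(\phi_ie_j)+\delta_{ij}\phi\\
&=cD_{ij}\phi+\delta_{ij}\phi-(T-b)(\phi_ie_j).
\end{align*}
Therefore $(T-b)(\phi_ie_j)\in N$ for all $i$ and $j$.

The components of the elements of $N$ span a nonzero subspace of $V$. It is stable under $O(n)$, and it is stable under $L_{ij}$ because $L_{ij}\phi_l=(D_{ij}\phi)_l+\delta_{jl}\phi_i$. By Theorem~\ref{thm:alesker}(b), it equals $V$. Hence $N$ contains $(T-b)V^n=\ker(T-a)$.
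\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $T\neq0$ on $V^n$, Corollary~\ref{cor:lift} yields $\Psi\in\Z_k$ with $0\neq B\Psi\in V^n$. Since $B$ is injective and equivariant, $\Psi\in\Z_k^\pm$. Thus $\Z_k^\pm\neq\{0\}$.

Let $W\subset\Z_k^\pm$ be a nonzero closed invariant subspace. By Lemmas~\ref{lem:finite} and~\ref{lem:injective}, $N=B(W^\fin)$ is a nonzero $O(n)$ invariant subspace of $V^n$. By Proposition~\ref{prop:simplex}, $N\subset\ker(T-c)$ and every $\Phi\in W^\fin$ is smooth. For such $\Phi$, \eqref{eq:derivative} gives $D_{ij}\Phi\in W$ and $BD_{ij}\Phi=D_{ij}B\Phi\in V^n$. By the injectivity of $B$, this forces $D_{ij}\Phi\in W^\fin$. So $N$ is a submodule, and Proposition~\ref{prop:algebra} gives
\[
B(W^\fin)=\ker(T-c).
\]
The same holds with $\Z_k^\pm$ in place of $W$. Hence $W^\fin=(\Z_k^\pm)^\fin$, and $W=\Z_k^\pm$ by Lemma~\ref{lem:finite}.
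\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Since $V$ has finite $O(n)$-multiplicities, so does $V^n=V\otimes\CC^n$. By Proposition~\ref{prop:algebra}, $V^n$ has length $2$. The theorem of Harish-Chandra recalled after Theorem~\ref{thm:alesker} transfers this to $\Val_{k+1}^\pm(\RR^n,\CC^n)$.
\end{proof}

\section{Homogeneous functions on $\RR^n$}\label{sec:hom}

It remains to give the direct proof of Theorem~\ref{thm:alesker} in the two degrees needed for $k=0$ and $k=n-2$. The method of raising by a computation and lowering by duality is classical; compare \cite{HL}. Let $H_m$ be the space of spherical harmonics of degree $m$. These spaces are irreducible and pairwise inequivalent under $O(n)$. Put $H=\bigoplus_{m\neq1}H_m$.

\begin{proof}[Proof of Theorem~\ref{thm:alesker} for $r=1$ and $r=n-1$]
For $f\in H$, define $\psi_f\in\Val_r$ and a number $s$ by
\begin{align*}
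\psi_f(K)&=\int_{S^{n-1}}f\,dS_{n-1}(K,\cdot\,),& s&=1,&&\text{if }r=n-1,\\
\psi_f(K)&=\int_{S^{n-1}}f\,h_K\,du,& s&=-n-1,&&\text{if }r=1.
\end{align*}
Here $S_i(K,\cdot\,)$ is the $i$th area measure and $h_K$ is the support function. (For $n=2$ either choice will do.) By McMullen \cite{McMullen}, every element of $\Val_{n-1}$ is given by the first formula for a unique continuous function $f$ orthogonal to $H_1$. By Goodey and Weil \cite{GW}, every element of $\Val_1$ is given, on smooth bodies of positive curvature, by the second formula for a unique distribution $f$ annihilating $H_1$. An $O(n)$-finite distribution is a finite sum of spherical harmonics. In both cases, therefore, $f\mapsto\psi_f$ is an $O(n)$ equivariant bijection $H\to\Val_r^\fin$.

The valuations $\int f\,dS_i(K,\cdot\,)$ with $f\in H$ are smooth, since area measures are obtained by integrating translation invariant forms over the normal cycle. For $f\in H_m$, the formula $dS_1(K,\cdot\,)=(h_K+\frac1{n-1}\Delta h_K)\,du$ for smooth bodies gives
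\[
\int_{S^{n-1}}f\,dS_1(K,\cdot\,)=\frac{(1-m)(m+n-1)}{n-1}\int_{S^{n-1}}f\,h_K\,du.
\]
So $\psi_f$ is smooth in both cases, and (a) follows.

For (b), extend $f$ to an $s$-homogeneous function on $\RR^n\setminus\{0\}$. Then
\[
\psi_f(gK)=\psi_{f\circ g^{-\top}}(K),\qquad g\in SL(n,\RR).
\]
For $r=n-1$ this is the transformation rule of the surface area measure. For $r=1$ it holds because the integral of a $(-n)$-homogeneous function over $S^{n-1}$ is $SL(n,\RR)$ invariant. Consequently, a subspace of $V$ stable under $O(n)$ and all $L_{ij}$ corresponds to a sum $U$ of spaces $H_m$, $m\neq1$, such that $Yf\in U+H_1$ for all $f\in U$ and all complex linear vector fields $Y$ of divergence zero.

Put $z=u_1+iu_2$ and $Y=z(\partial_1+i\partial_2)$. The function $f_{s,m}=|u|^{s-m}z^m$ is $s$-homogeneous and restricts to an element of $H_m$. Since $Yz=0$ and $Y|u|^2=2z^2$,
\[
Yf_{s,m}=(s-m)f_{s,m+2}.
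\]
By the invariance of the integral just mentioned, we may integrate by parts:
\[
\int_{S^{n-1}}(\overline Yf_{s,m+2})\,\overline{f_{-n-s,m}}\,du
=-\int_{S^{n-1}}f_{s,m+2}\,\overline{Yf_{-n-s,m}}\,du
=(n+s+m)\int_{S^{n-1}}|z|^{2m+4}\,du.
\]
For both values of $s$ we have $(s-m)(n+s+m)=(1-m)(n+1+m)$, which is nonzero for $m\neq1$. For such $m$, the two displays show that $H_m\subset U$ if and only if $H_{m+2}\subset U$. Hence a nonzero $U$ of fixed parity is either $H_0\oplus H_2\oplus\cdots$ or $H_3\oplus H_5\oplus\cdots$. This proves (b).
\end{proof}

\section{Applications}

We now pass from $\Z_k$ to all of $\Curv_k$. Here Theorem~\ref{thm:alesker} is also used in degree $k$. For $k=0$ we use instead that $\Val_0$ consists of the constants, which are smooth.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) By Proposition~\ref{prop:simplex}, the elements of $\Z_k^\fin$ are smooth. By Lemma~\ref{lem:finite}, the closure of the smooth curvature measures therefore contains $\Z_k$. If $\Phi\in\Curv_k^\fin$, then $\glob\Phi\in\Val_k^\fin$ is smooth, so $\Phi$ is the sum of a smooth curvature measure and an element of $\Z_k$. Now apply Lemma~\ref{lem:finite} to $\Curv_k$.

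(b) In view of Theorem~\ref{thm:main}, it suffices to show that a closed invariant subspace $W$ with $\Z_k^\pm\subsetneq W\subset\Curv_k^\pm$ equals $\Curv_k^\pm$. By Lemma~\ref{lem:finite}, the $O(n)$ invariant space $U=\glob(W)\cap(\Val_k^\pm)^\fin$ is nonzero. Each $\psi\in U$ is the globalization of a smooth $\Psi\in\Curv_k^\pm$, and $\Psi\in W$ because $W$ contains $\Z_k^\pm$. By \eqref{eq:derivative}, $L_{ij}\psi=\glob D_{ij}\Psi\in U$. Hence $U=(\Val_k^\pm)^\fin$. It follows that $W$ contains $(\Curv_k^\pm)^\fin$, which is dense.
\end{proof}

\end{document}
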